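\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[MaxTSP in one, two and three dimensions]{Exact finite-size corrections for the Euclidean Maximum Traveling Salesman Problem in one, two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the average cost of the maximal Hamiltonian cycle through $N$ random points, when an edge costs the $p$-th power of its Euclidean length. For points in a centrally symmetric convex body we determine the first finite-size correction, with its exact coefficient, in the plane for every $p\ge1$ and in space for $p=1$. In the unit square the longest tour has average length $\frac13\big(\sqrt2+\log(1+\sqrt2)\big)N-1/\sqrt2+o(1)$. On the unit interval we treat the case left open by Caracciolo and Vanoni, $0<p<1$ with $N$ even, and show that the error of their lower bound is asymptotic to an explicit multiple of $(\log N)^4/N^3$.
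\end{abstract}

\section{Introduction}

A random optimization problem can be read as a disordered system whose ground-state energy is the optimal cost~\cite{MPV}. When the weights come from distances between random points they are correlated, and exact results are scarce. Many of them concern the line, where the optimal configuration can often be written down. Others concern the planar assignment problem, where a linearization proposed in~\cite{CLPS} has been made rigorous~\cite{AST,AGT}.

Here we consider the Maximum Traveling Salesman Problem (MaxTSP) with edge cost $|x-y|^p$, and we call $E_{\max}$ its optimal cost. On the line the optimal cycles are described in~\cite{Supnick,Kalmanson,CDMV,CV}. For $N$ uniform points in $[0,1]$, Caracciolo and Vanoni~\cite{CV} computed $\E[E_{\max}]$ and found, for $p>1$,
\begin{equation}\label{eq:CV}
\E[E_{\max}]=\frac{N}{p+1}-\frac12+O(1/N).
\end{equation}
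One case escapes their computation. When $0<p<1$ and $N$ is even, the optimal cycle depends on the positions. They obtain a lower bound from one fixed cycle, and expect its error to be $O(1/N)$.

In higher dimension there is no such description of the optimum, and for $p=1$ the problem is NP-hard in $\R^3$~\cite{BFJ}. Dyer, Frieze and McDiarmid~\cite{DFM} found the leading term of the longest tour in the unit square, which is twice the sum of the distances from the centre. This upper bound on the length also underlies the heuristics of~\cite{FMRT}. We know of no earlier determination of the next term.

We complete the one-dimensional analysis and carry the expansion~\eqref{eq:CV} beyond the line. Three regions are treated.
\begin{enumerate}
\item[i)] For $0<p<1$ on the line, the error of the lower bound of~\cite{CV} is asymptotic to $2^{-p-3}p(1-p)^2(\log N)^4/N^3$ (Theorem~\ref{thm:line}). This proves the expected estimate and replaces it with the true order.
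\item[ii)] For $p=1$ the correction converges to an explicit constant in the plane, where we also find its limit law (Theorem~\ref{thm:plane}). In space it is an explicit multiple of $\log N$ (Theorem~\ref{thm:space}).
\item[iii)] For $p>1$ in the plane the correction is an explicit multiple of $\log N$ (Theorem~\ref{thm:convex}).
\end{enumerate}
In ii) and iii) the points may have any even, positive, Lipschitz density on a centrally symmetric convex body.

The proofs of ii) and iii) compare the MaxTSP with an assignment between the sample and its own reflection. We bound this assignment with a flux from above and a potential from below, following the strategy of~\cite{CLPS,AST}. For iii) we also use the subdivision method and the theorems of~\cite{AGT}, and the coefficient is an area in the metric defined by the cost. Xu~\cite{Xu} has recently proved such an area law, together with the constant term, for two independent samples and smooth nondegenerate costs. In our setting there is a single sample, and the metric is singular at the centre unless $p=2$. For $p=1$ it degenerates everywhere. The transport then takes place on the sphere of directions, where each point has a mobility inversely proportional to its distance from the centre. This loss of one dimension is the reason why the planar correction stays bounded. To pass from an assignment to a tour we patch cycles as in~\cite{GG}. Patching along nearly parallel edges goes back to Serdyukov~\cite{Ser}, and a comparison of tours with assignments was used for the bipartite TSP in~\cite{Capelli}.

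Section~\ref{sec:problem} fixes the notation and states the matching estimates that we use. Section~\ref{sec:lemmas} contains three general Lemmas. The regions i), ii) and iii) occupy Sections~\ref{sec:line}, \ref{sec:one} and~\ref{sec:convex}, and Section~\ref{sec:end} collects the results. Two elementary inequalities on the cost are proved in Appendix~\ref{app}.

\section{The problem}\label{sec:problem}

Given $x_1,\dots,x_N\in\R^d$ with $N\ge3$, and a permutation $\sigma$ of $[N]=\{1,\dots,N\}$, let
\[
E(\sigma)=\sum_{i=1}^N|x_i-x_{\sigma(i)}|^p .
\]
Hamiltonian cycles correspond to permutations with a single cycle, and $E_{\max}$ is the maximum of $E$ over them. The points are always independent. For $d=1$ they are uniform in $[0,1]$. For $d\ge2$ their density $\rho$ is supported on a convex body $K=-K$, on which it is even, Lipschitz and strictly positive.

For $d\ge2$ and $p\ge1$ define
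\[
c(x,z)=2^{p-1}\big(|x|^p+|z|^p\big)-|x+z|^p ,
\]
which is nonnegative by convexity. The \emph{deficit} of $\sigma$ is
\[
D(\sigma)=\sum_i c(x_i,-x_{\sigma(i)})=2^p\sum_i|x_i|^p-E(\sigma).
\]
Let $D_N$ be its minimum over Hamiltonian cycles and $D_N^*$ its minimum over all permutations. Then $0\le D_N^*\le D_N\le CN$ and
\begin{equation}\label{eq:split}
\E[E_{\max}]=2^pN\,\E|x_1|^p-\E[D_N].
\end{equation}

We write $\check\nu$ for the image of a measure $\nu$ under $x\mapsto-x$. For measures of equal mass, $\T(\nu,\nu')$ is the minimum of $\int c\,d\Pi$ over their couplings $\Pi$, and $W_q$ is the Wasserstein distance of order $q$. By Birkhoff's theorem, $D^*_N=\T(\nu,\check\nu)$ for $\nu=\sum_i\delta_{x_i}$. For a matrix $Q$ we put $Q[v]=v\cdot Qv$.

Constants $C$ do not depend on $N$. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-k})$ for every $k$. Such a complement contributes $o(1)$ to the mean of any polynomially bounded variable.

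We use two known results. In both, $u_n$ and $u_n'$ are the empirical measures of two independent samples of size $n$ from a probability measure $u$.
\begin{enumerate}
\item[(M1)] If $u$ is the image of the uniform measure on the unit square under an $r$-Lipschitz map, then for $q=2,4$
\[
\E\,W_q^q(u_n,u)\le C r^q\big(\log(n+1)/n\big)^{q/2}.
\]
This is the upper bound of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT} (see also the introduction of~\cite{AGT}), carried over by the map.
\item[(M2)] If $u$ has a H\"older density, bounded above and away from zero, on a bounded connected Lipschitz domain $\Omega\subset\R^2$, then~\cite[Theorems 1.1 and 1.2]{AGT}
\[
n\,\E W_2^2(u_n,u)\sim\frac{|\Omega|}{4\pi}\log n,\qquad n\,\E W_2^2(u_n,u_n')\sim\frac{|\Omega|}{2\pi}\log n .
\]
\end{enumerate}
The normalized restriction of a fixed positive Lipschitz density to a square of side $\ell$ satisfies (M1) with $r\le C\ell$. It suffices to invert the marginal and conditional distribution functions.

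\section{The main Lemmas}\label{sec:lemmas}

The first Lemma is a form of the patching of Gilmore and Gomory~\cite{GG}.

\begin{lem}\label{lem:patch}
For every permutation $\sigma$ of $[N]$ there is a permutation $\tau$ such that $\sigma\tau$ has a single cycle and $|\tau(i)-i|\le2$ for all $i$. In particular, for any vectors $z_1,\dots,z_N$,
\[
\sum_i|z_{\tau(i)}-z_i|^2\le 8\sum_{i<N}|z_{i+1}-z_i|^2 .
\]
\end{lem}

\begin{proof}
The pairs $\{i,i+1\}$ connect the cycles of $\sigma$. Select some of them that form a spanning tree on the set of cycles. Multiply $\sigma$ on the right by the corresponding transpositions, taking first those with $i$ odd and then those with $i$ even. Each multiplication merges two different cycles, and each of the two rounds moves an index by at most one. The inequality follows because each consecutive difference is used by at most four indices, in sums of at most two terms.
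\end{proof}

We shall combine this with the usual space-filling order~\cite{PB}. A bounded planar set, or the unit sphere of $\R^3$, lies in the image of a $\frac12$-H\"older curve defined on $[0,1]$. Any $N$ of its points can therefore be numbered so that
\begin{equation}\label{eq:curve}
\sum_{i<N}|z_{i+1}-z_i|^2\le C .
\end{equation}

In the next two Lemmas $S$ is either the unit sphere of $\R^d$, $d\in\{2,3\}$, with its surface measure, or a planar body $K$ as in Section~\ref{sec:problem}. Vector fields on a sphere are tangent to it. The divergence is defined by $\int_S\varphi\dv J=-\int_S\nabla\varphi\cdot J$ for all smooth $\varphi$, so no flux crosses the boundary of $K$.

\begin{lem}\label{lem:flux}
Let $n,n'$ be densities on $S$ with $\underline n=\min(n,n')$ bounded away from zero. Let $J$ be a bounded field with $\dv J=n-n'$, and put $v=\sup|J|/\underline n$. There is a coupling $\Pi$ of $n$ and $n'$, concentrated on $\{|z-z'|\le v\}$, such that for every Lipschitz $w\ge0$
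\[
\int w(z)|z-z'|^2\,d\Pi\le\int_S\big(w+v\operatorname{Lip}w\big)\frac{|J|^2}{\underline n}.
\]
\end{lem}

\begin{proof}
The densities $n_s=(1-s)n+sn'$ solve the continuity equation with the bounded velocity $J/n_s$. By the superposition principle~\cite[Theorem 8.2.1]{AGS}, applied in the ambient space, there is a measure on the integral curves $\gamma$ of this velocity whose marginal at time $s$ is $n_s$. Let $\Pi$ be the distribution of $(\gamma_0,\gamma_1)$. We have $|\dot\gamma|\le v$, hence $w(\gamma_0)\le w(\gamma_s)+v\operatorname{Lip}w$. It remains to integrate the inequality $|\gamma_1-\gamma_0|^2\le\int_0^1|\dot\gamma_s|^2ds$.
\end{proof}

Put $y_i=x_i/|x_i|$ if $S$ is a sphere, and $y_i=x_i$ if $S=K$.

\begin{lem}\label{lem:pot}
Fix $0<\eps\le1$, with $\eps=1$ if $S$ is the circle, and let $\ell=N^{(\eps-1)/2}$. Let $G_y$, $y\in S$, be smooth odd functions on $S$ such that $G_{-y}=-G_y$ and
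\begin{equation}\label{eq:der}
|\nabla^qG_y(z)|\le C\big(\ell+\dist(z,\{y,-y\})\big)^{-q},\qquad q=1,2,3.
\end{equation}
Let $\psi=N^{-1}\sum_iG_{y_i}$. Then $|\psi|\le C/\ell$ and, with overwhelming probability,
\begin{equation}\label{eq:good}
\sup|\nabla\psi|\le N^{-1/2}\log^2N,\qquad \sup|\nabla^2\psi|\le N^{-\eps/3}.
\end{equation}
Moreover, for every nonnegative matrix $P(x)$ with $\E\|P(x_1)\|<\infty$,
\begin{equation}\label{eq:means}
\begin{aligned}
\E\sum_i\psi(y_i)&=\E\,G_{y_1}(y_1),\\
\E\sum_iP(x_i)[\nabla\psi(y_i)]&\le\E\,P(x_1)[\nabla G_{y_2}(y_1)]+CN^{-\eps}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $\psi$ is odd and $|\nabla\psi|\le C/\ell$.

At a fixed $z$, the variables $\nabla G_{y_i}(z)$ are independent, centred by symmetry, bounded by $C/\ell$, and of variance at most $C\log N$. The variables $\nabla^2G_{y_i}(z)$ are centred, bounded by $C/\ell^2$, and of variance at most $C/\ell^2$. By Bernstein's inequality, the bounds~\eqref{eq:good} with their right sides halved fail at $z$ with probability at most $C\exp(-\log^3N/C)+C\exp(-N^{\eps/3}/C)$. Take a union bound over a net of mesh $N^{-3}$, and use~\eqref{eq:der} between its points.

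For~\eqref{eq:means}, expand $\psi$. A term containing $G_{y_j}$ exactly once, with $j\ne i$, changes sign under $x_j\mapsto-x_j$ and has mean zero. This gives the identity. In the second sum only the squares survive, and those with $j=i$ contribute at most $C/(N\ell^2)=CN^{-\eps}$.
\end{proof}

\section{The region $0<p<1$ on the line}\label{sec:line}

Let $N=2M$ and $x_1<\dots<x_N$, with indices read modulo $N$. Let $F$ be the set of the $N$ edges $\{i,i+M+1\}$. For $j\in[M]$, form $h_j$ from $F$ by the replacement
\[
\{j,j+M+1\},\ \{j+1,j+M\}\quad\longrightarrow\quad\{j,j+M\},\ \{j+1,j+M+1\}.
\]
Each $h_j$ is a Hamiltonian cycle and $E_{\max}=\max_jE(h_j)$; see~\cite{Kalmanson}, \cite[Propositions 3.4 and 3.5]{CDMV} and~\cite[Section 4]{CV}. The lower bound of~\cite{CV} is the average cost of $\bar h=h_M$, namely
\[
\E[E(\bar h)]=(M-1)(g_{M-1}+g_{M+1})+2g_M,\qquad g_k=\frac{\Gamma(N+1)\,\Gamma(k+p)}{\Gamma(N+1+p)\,\Gamma(k)} .
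\]

\begin{thm}\label{thm:line}
Let $\xi_0,\dots,\xi_N$ be independent exponential variables of mean one, and let $Z=\max_{1\le j<M}\xi_j\xi_{j+M}$. For $0<p<1$, as $N\to\infty$ through even values,
\begin{align*}
\E[E_{\max}]-\E[E(\bar h)]&=2^{1-p}p(1-p)^2\,\frac{\E[Z^2]}{N^3}\Big(1+O\Big(\frac{\log N}{\sqrt N}\Big)\Big)\\
&\sim\frac{p(1-p)^2}{2^{p+3}}\,\frac{\log^4N}{N^3}.
\end{align*}
The probability that $\bar h$ is not optimal is asymptotic to $(1-p)\log^2N/(4N)$.
\end{thm}

\begin{proof}
The gap $\Gamma_N=E_{\max}-E(\bar h)$ is homogeneous of degree $p$ in the spacings $x_{j+1}-x_j$. These are distributed as $\xi_j/\sum_k\xi_k$, and the normalized vector is independent of the sum. We may thus take the $\xi_j$ themselves as spacings, provided that we multiply the final mean by
\[
\frac{\Gamma(N+1)}{\Gamma(N+1+p)}=N^{-p}\big(1+O(1/N)\big).
\]
Put $L_j=\xi_{j+1}+\dots+\xi_{j+M-1}$ for $0\le j\le M$, and $\Delta_j=E(h_j)-E(F)$. Then
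\begin{align*}
\Delta_j&=p(1-p)\int_0^{\xi_j}\!\!\int_0^{\xi_{j+M}}(L_j+s+t)^{p-2}\,dt\,ds\qquad(1\le j<M),\\
\Delta_M&=p\int_0^{\xi_M}\big[(L_0+s)^{p-1}+(L_M+s)^{p-1}\big]\,ds ,
\end{align*}
and $\Gamma_N=(\max_{j<M}\Delta_j-\Delta_M)_+$.

With overwhelming probability, $\xi_j\le\log^2N$ and $|L_j-M|\le\sqrt N\log N$ for all $j$. On this event, up to relative errors $O(N^{-1/2}\log N)$,
\[
\max_{j<M}\Delta_j= p(1-p)M^{p-2}Z,\qquad \Delta_M= 2pM^{p-1}\xi_M .
\]
Let $\zeta=(1-p)Z/N$ and $\eta=CN^{-1/2}\log N$. On the same event $\Gamma_N$ lies between the two quantities
\[
(1\pm\eta)\,2pM^{p-1}\big((1\pm\eta)\zeta-\xi_M\big)_+ ,
\]
and $\zeta\le N^{-1}\log^4N$. All the variables involved have polynomially bounded moments, so the complementary event is negligible by the Cauchy--Schwarz inequality.

The variable $\xi_M$ is independent of $\zeta$. For $t\ge0$ we have $\E(t-\xi_M)_+=t^2/2+O(t^3)$ and $\mathbb P(\xi_M<t)=t+O(t^2)$. Hence
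\[
\E[\Gamma_N]=(1+O(\eta))\,pM^{p-1}\E[\zeta^2],\qquad \mathbb P(\Gamma_N>0)=(1+O(\eta))\,\E[\zeta].
\]
Restoring the normalization gives the first formula. Finally,
\[
\min(\xi_1,\xi_2)\le\sqrt{\xi_1\xi_2}\le\tfrac12(\xi_1+\xi_2)
\]
gives $e^{-t}\le\mathbb P(2\sqrt{\xi_1\xi_2}>t)\le(1+t)e^{-t}$. As $Z$ is the maximum of $M-1$ independent products, $2\sqrt Z/\log N$ tends to $1$ in probability and has bounded moments of every order. Thus $\E[Z^k]\sim(\frac12\log N)^{2k}$, which gives the two asymptotic equivalences.
\end{proof}

\section{The case $p=1$ in two and three dimensions}\label{sec:one}

Let $S$ be the unit sphere of $\R^d$, let $y_i=x_i/|x_i|$, and let $R(y)=\max\{r:ry\in K\}$ be the radial function of $K$. Define
\[
f(y)=\int_0^{R(y)}\rho(ry)\,r^{d-1}dr,\qquad a(y)=\int_0^{R(y)}\rho(ry)\,r^{d-2}dr .
\]
The functions $R$, $f$ and $a$ are even, positive and Lipschitz. For every bounded $g$,
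\begin{equation}\label{eq:fa}
\E[g(y_1)]=\int_Sgf,\qquad \E\Big[\frac{g(y_1)}{|x_1|}\Big]=\int_Sga .
\end{equation}
In the plane let $s_y(e)=\operatorname{sgn}\det(y,e)$. Then $I_N(e)=\sum_is_{y_i}(e)$ is the difference between the numbers of points on the two sides of the line $\R e$.

\begin{thm}\label{thm:plane}
For $d=2$ and $p=1$,
\[
\E[E_{\max}]=2N\,\E|x_1|-\kappa_2+o(1),\qquad \kappa_2=\frac1{16}\int_S\frac1a .
\]
Moreover $\E|D_N-U_N|\to0$, where $U_N=\frac1{16N}\int_SI_N^2/a$. Consequently $D_N$ converges in law to $\frac1{16}\int_SI^2/a$, where $I$ is the centred Gaussian process with covariance $\E[s_{y_1}(e)s_{y_1}(e')]$.
\end{thm}

\begin{thm}\label{thm:space}
For $d=3$ and $p=1$,
\[
\E[E_{\max}]=2N\,\E|x_1|-\kappa_3\log N+o(\log N),\qquad \kappa_3=\frac1{8\pi}\int_S\frac fa .
\]
\end{thm}

The two Theorems are proved together. For $e\in S$ put
\[
b(x,e)=|x|-x\cdot e=\tfrac12|x|\,\Big|\frac x{|x|}-e\Big|^2 .
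\]
Since $|x-x'|=\max_e(x-x')\cdot e$, we have
\begin{equation}\label{eq:half}
c(x,-x')=\min_{e\in S}\big[b(x,e)+b(x',-e)\big].
\end{equation}

Let $k_y$ be the field that runs along the meridians from $y$ to $-y$, with modulus $1/4$ if $d=2$ and $1/(4\pi\sin\vartheta)$ if $d=3$. Here $\vartheta$ is the angle from $y$. Then
\[
k_{-y}=-k_y,\qquad \dv k_y=\tfrac12(\delta_y-\delta_{-y}).
\]
For $d=2$ we have $\int_S|k_y|^2/a=\kappa_2$. For $d=3$ and every even Lipschitz $g$, integration in $\vartheta$ gives
\begin{equation}\label{eq:log}
\int_{\ell\le\vartheta\le\pi-\ell}g\,|k_y|^2=\frac{g(y)}{4\pi}\log\frac1\ell+O(1),
\end{equation}
uniformly in $y$.

\subsection{Lower bound on the assignment deficit}
Let $\psi$ be odd. Add $\psi(e)+\psi(-e)=0$ to the bracket in~\eqref{eq:half} and sum over the edges of a permutation. We obtain
\begin{equation}\label{eq:dual}
D_N^*\ge2\sum_i\min_{e\in S}\big[b(x_i,e)+\psi(e)\big].
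\end{equation}
Take $\psi$ as in Lemma~\ref{lem:pot}, and assume~\eqref{eq:good}. If $t=|e-y|$, the geodesic distance from $e$ to $y$ is at most $\min(t+t^2,2t)$. Therefore
\[
\psi(e)-\psi(y)\ge-|\nabla\psi(y)|\,t-CN^{-\eps/3}t^2,\qquad \psi(e)-\psi(y)\ge-2t\sup|\nabla\psi| .
\]
Use the first inequality when $|x_i|\ge r_0=N^{-\eps/6}$ and the second otherwise. Minimizing over $t$ gives
\[
D_N^*\ge2\sum_i\psi(y_i)-(1+o(1))\sum_i\frac{|\nabla\psi(y_i)|^2}{|x_i|}-\frac{4\log^4N}{N}\sum_{|x_i|<r_0}\frac1{|x_i|}.
\]
The last term has mean $O(r_0^{d-1}\log^4N)=o(1)$. Where~\eqref{eq:good} fails, the right side is at most $CN/\ell$ and the left side is nonnegative. So~\eqref{eq:means} and~\eqref{eq:fa} yield
\begin{equation}\label{eq:low}
\E[D_N^*]\ge2\,\E\,G_{y_1}(y_1)-(1+o(1))\,\E\int_Sa|\nabla G_{y_1}|^2-o(1).
\end{equation}

Let $d=2$. As $a$ is even, there is an odd function $G^0_y$ on the circle with $\nabla G^0_y=-k_y/a$. It satisfies $G^0_{-y}=-G^0_y$ and
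\[
G_y^0(y)=\int_Sa|\nabla G_y^0|^2=\kappa_2 .
\]
Let $G_y$ be its convolution with a smooth kernel of small fixed width, to which Lemma~\ref{lem:pot} applies with $\eps=1$. As the width tends to zero, $G_y\to G_y^0$ uniformly and in $H^1$. Hence~\eqref{eq:low} gives $\liminf\E[D_N^*]\ge\kappa_2$.

Let $d=3$ and $\eps<1$. Choose
\[
G_y(e)=\frac1{8\pi a(y)}\log\frac{\ell^2+|e+y|^2}{\ell^2+|e-y|^2},
\]
which satisfies~\eqref{eq:der}. Differentiation in $\vartheta$ shows that $|\nabla G_y|\le|k_y|/a(y)$, and we also have $|\nabla G_y|\le C/\ell$. By~\eqref{eq:log},
\[
G_y(y)=\frac{\log(1/\ell)}{4\pi a(y)}+O(1),\qquad \int_Sa|\nabla G_y|^2\le\frac{\log(1/\ell)}{4\pi a(y)}+O(1).
\]
Since $\log(1/\ell)=\frac12(1-\eps)\log N$ and $\eps$ is arbitrary, $\liminf\E[D_N^*]/\log N\ge\kappa_3$.

\subsection{Upper bound on the assignment deficit}
We claim that, if $\mu_1,\dots,\mu_N$ are probability measures on $S$ whose sum $\mu$ is even, then
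\begin{equation}\label{eq:primal}
D_N^*\le\sum_i|x_i|\int_S|y_i-e|^2\,\mu_i(de).
\end{equation}
Indeed, with $q_i=d\mu_i/d\mu$, the matrix $P_{ij}=\int q_i(e)q_j(-e)\,\mu(de)$ is doubly stochastic. By~\eqref{eq:half},
\[
\sum_{i,j}P_{ij}\,c(x_i,-x_j)\le2\sum_i\int b(x_i,e)\,\mu_i(de),
\]
and Birkhoff's theorem gives~\eqref{eq:primal}. We now construct the measures $\mu_i$.

\emph{Shells and cells.} Fix an integer $L$ and numbers $0<\delta<1$ and $0<\eps<1/2$. Put $r_m=mR/L$. For $m\in[L]$, the $m$-th shell is $\{ry:r_{m-1}(y)<r\le r_m(y)\}$. Define
\[
f_m(y)=\int_{r_{m-1}(y)}^{r_m(y)}\rho(ry)r^{d-1}dr,\qquad a_L=\sum_m\frac{f_m}{r_m},\qquad \lambda_m=\frac{f_m}{r_ma_L}.
\]
These functions are even, positive and Lipschitz, and
\begin{equation}\label{eq:share}
\sum_m\lambda_m=1,\qquad \sum_m\frac{r_m\lambda_m^2}{f_m}=\frac1{a_L}.
\end{equation}
Also $0\le a-a_L\le C\sum_m1/(mL)$, so that $\alpha_L=\sup a/a_L$ tends to $1$ as $L\to\infty$.

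Partition $S$ by projecting radially a regular grid on the boundary of $[-1,1]^d$, of mesh $\ell$ comparable to $N^{(\eps-1)/(d-1)}$. A \emph{cell} $B$ is the intersection of a shell with the cone over one of these pieces. Let $N_B$ be its number of points, and let $u_B$ be the law of $y_1$ given $x_1\in B$. The means $\E N_B$ are of order $N^\eps$. By Chernoff's bound, with overwhelming probability
\begin{equation}\label{eq:counts}
|N_B-\E N_B|\le N^{-\eps/4}\,\E N_B\quad\text{for all }B .
\end{equation}

\emph{Transport inside the cells.} In each cell, couple $\sum_{x_i\in B}\delta_{y_i}$ with $N_Bu_B$ optimally for the squared distance. Let $H_N$ be the total cost. For $d=2$ we have $H_N\le CN\ell^2=o(1)$. For $d=3$, conditioning on the counts and using (M1),
\[
\E[H_N]\le C\sum_B\ell^2\,\E\log(N_B+1)\le C_L(1+\eps\log N).
\]
After this step the $m$-th shell has a density $n_m$, the sum of $N_Bu_B$ over its cells. Put $n=\sum_mn_m$.

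\emph{Transport between the cells.} Define
\[
k_B=\int k_y\,u_B(dy),\qquad J=\sum_BN_Bk_B,\qquad n_m'=n_m-\dv(\lambda_mJ).
\]
Then $\dv J=\frac12(n-\check n)$, and so $\sum_mn_m'=\frac12(n+\check n)$ is even.

Assume~\eqref{eq:counts}. Then $n_m=(1+o(1))Nf_m$ and $\dv J=o(N)$, uniformly on $S$. Since $\sum_B(\E N_B)k_B=N\int k_yf(y)\,dy=0$, we also have
\[
|J(e)|\le N^{1-\eps/4}\int_S|k_y(e)|f(y)\,dy=o(N).
\]
It follows that $n_m'=(1+o(1))Nf_m$. Apply Lemma~\ref{lem:flux} to $n_m$ and $n_m'$, with the field $\lambda_mJ$ and the weight $r_m$. Here $v=o(1)$. By~\eqref{eq:share} the resulting couplings $\Pi_m$ satisfy
\[
\sum_m\int r_m(z)|z-z'|^2d\Pi_m\le(1+o(1))\,\alpha_LV_N,\qquad V_N=\frac1N\int_S\frac{|J|^2}a .
\]

The composition of the two steps sends each $y_i$ to a random $z$ in its piece of $S$, and then to a random $z'$. Let $\mu_i$ be the law of $z'$. Their sum is even. If $x_i$ is in the $m$-th shell, then $|x_i|\le(1+C\ell)r_m(z)$. We also have
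\[
|y_i-z'|^2\le(1+\delta)|z-z'|^2+2\delta^{-1}|y_i-z|^2 .
\]
Therefore~\eqref{eq:primal} gives, with overwhelming probability,
\begin{equation}\label{eq:up}
D_N^*\le(1+\delta)(1+o(1))\,\alpha_LV_N+C\delta^{-1}H_N .
\end{equation}

\emph{The energy of the flux.} Let $B_i$ be the cell containing $x_i$. Then $J=\sum_ik_{B_i}$ is a sum of independent centred fields, and $\E[V_N]=\E\int_S|k_{B_1}|^2/a$.

For $d=2$, the bounded fields $k_{B_i}$ and $k_{y_i}$ agree outside two arcs of length $O(\ell)$. Hence $\E\int_S|J-\sum_ik_{y_i}|^2\le CN\ell$. Since $|\sum_ik_{y_i}|=|I_N|/4$, we get $\E|V_N-U_N|\to0$, while $\E[U_N]=\kappa_2$. In~\eqref{eq:up} let $N\to\infty$, and then $\delta\to0$ and $L\to\infty$. This proves $\E(D_N^*-U_N)_+\to0$. Together with the lower bound it gives
\begin{equation}\label{eq:two}
\E|D_N^*-U_N|\to0 .
\end{equation}

For $d=3$ we have $u_B\le C\ell^{-2}$, and hence $|k_B|\le C/\ell$. The points within distance $\ell$ of the supports of $u_B$ and $\check u_B$ thus contribute $O(1)$ to $\int_S|k_B|^2/a$. Elsewhere we use $|k_B|^2\le\int|k_y|^2u_B(dy)$ and~\eqref{eq:log}. Averaging over $B$,
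\[
\E[V_N]\le\frac{\log(1/\ell)}{4\pi}\int_S\frac fa+O(1)\le\kappa_3\log N+O(1).
\]
In~\eqref{eq:up} let first $N\to\infty$, then $\eps\to0$, and last $\delta\to0$ and $L\to\infty$. With the lower bound we obtain
\begin{equation}\label{eq:three}
\E[D_N^*]\sim\kappa_3\log N .
\end{equation}

\subsection{From the assignment to a Hamiltonian cycle}
Let $\sigma$ attain $D_N^*$, and let $e_i$ attain the minimum in~\eqref{eq:half} for the pair $x_i,x_{\sigma(i)}$. Renumber the points so that $\Sigma=\sum_{i<N}|e_{i+1}-e_i|^2$ is as small as possible, and take $\tau$ from Lemma~\ref{lem:patch}. By~\eqref{eq:half},
\[
D_N\le D(\sigma\tau)\le\sum_ib(x_i,e_{\tau(i)})+\sum_ib(x_{\sigma\tau(i)},-e_{\tau(i)}).
\]
The second sum equals $\sum_ib(x_{\sigma(i)},-e_i)$. Minkowski's inequality then gives
\begin{equation}\label{eq:mink}
\sqrt{D_N}\le\sqrt{D_N^*}+C\sqrt\Sigma .
\end{equation}

For $d=3$ we have $\Sigma\le C$ by~\eqref{eq:curve}. Theorem~\ref{thm:space} follows from~\eqref{eq:split}, \eqref{eq:three} and~\eqref{eq:mink}.

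For $d=2$, the order by angle shows that $\Sigma\le2\pi\gamma$, where $\gamma$ is the largest angular gap between the $e_i$. Divide the circle into a fixed number $m$ of equal arcs. If $\gamma>8\pi/m$, one arc $A$ lies at angular distance at least $2\pi/m$ from every $e_i$. In that case
\[
D_N^*\ge\sum_{y_i\in A}b(x_i,e_i)\ge\Big(1-\cos\frac{2\pi}m\Big)\sum_{y_i\in A}|x_i| .
\]
By the law of large numbers the right side is of order $N$ for each of the $m$ arcs, whereas $\E[D_N^*]$ is bounded. Thus $\gamma\to0$ in probability, and $\E[\Sigma]\to0$. Now~\eqref{eq:mink} and the Cauchy--Schwarz inequality give $\E[D_N-D_N^*]\to0$, and~\eqref{eq:two} gives $\E|D_N-U_N|\to0$. The limit law follows from the central limit theorem for $I_N/\sqrt N$ in the Hilbert space $L^2(S)$. This proves Theorem~\ref{thm:plane}. \qed

\subsection{Uniform points}
For the uniform density in the plane, $a=R/|K|$. The function $1/R$ is the support function of the polar body $K^\circ$, so Cauchy's perimeter formula gives
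\begin{equation}\label{eq:polar}
\kappa_2=\frac{|K|\,\operatorname{Per}(K^\circ)}{16}.
\end{equation}
For a rectangle this is half the diagonal. It equals $1/\sqrt2$ for the unit square. For a rectangle of unit length and vanishing width it tends to $1/2$, the constant in~\eqref{eq:CV}.

For the unit disc $\kappa_2=\pi^2/8$. The expansion $\operatorname{sgn}\sin t=\frac4\pi\sum_{k\text{ odd}}k^{-1}\sin kt$ identifies the limit law:
\[
2\sum_i|x_i|-E_{\max}\ \Longrightarrow\ \sum_{k\text{ odd}}\frac{\xi_k}{k^2},
\]
where the $\xi_k$ are independent exponential variables of mean one.

In space $f/a=2R/3$, so that $\kappa_3=\frac1{12\pi}\int_SR$. This is $1/3$ for the unit ball.

\section{The region $p>1$ in the plane}\label{sec:convex}

\begin{thm}\label{thm:convex}
For $d=2$ and $p>1$,
\[
\E[E_{\max}]=2^pN\,\E|x_1|^p-\kappa(p)\log N+o(\log N),
\]
where, whatever the density $\rho$,
\[
\kappa(p)=\frac{2^{p-4}\,p\sqrt{p-1}}{\pi}\int_K|x|^{p-2}dx .
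\]
\end{thm}

Taylor's formula gives
\begin{equation}\label{eq:taylor}
c(x,z)=(1+o(1))\,Q_w[x-z]\quad\text{as }x,z\to w\ne0,
\end{equation}
locally uniformly in $w$, with
\[
Q_w=2^{p-3}p\,|w|^{p-2}\Big(\mathrm{Id}+(p-2)\frac{w\otimes w}{|w|^2}\Big).
\]
Note that $\kappa(p)=\frac1{2\pi}\int_K\sqrt{\det Q_x}\,dx$. Let $\Phi(x)=|x|^{p/2-1}x$. We show in Appendix~\ref{app} that
\begin{equation}\label{eq:comp}
c(x,z)\le C(|x|+|z|)^{p-2}|x-z|^2,\qquad c(x,z)\le C|\Phi(x)-\Phi(z)|^2,
\end{equation}
and that, for every $\eps>0$,
\begin{equation}\label{eq:tri}
c(x,z)\le(1+\eps)\,c(y,z)+C_\eps\,c(x,y).
\end{equation}

Number the points so that the vectors $\Phi(x_i)$ satisfy~\eqref{eq:curve}, and apply Lemma~\ref{lem:patch} to an optimal permutation $\sigma$. Then
\[
D_N\le(1+\eps)\sum_ic(x_{\tau(i)},-x_{\sigma\tau(i)})+C_\eps\sum_ic(x_i,x_{\tau(i)})\le(1+\eps)D_N^*+C'_\eps .
\]
It is therefore enough to prove that $\E[D_N^*]\sim\kappa(p)\log N$.

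\subsection{Lower bound on the assignment deficit}
Fix small $\delta,\eps>0$ and let $\ell=N^{(\eps-1)/2}$. Let $\chi$ be a smooth even function that vanishes for $|x|\le\delta$ and equals $1$ for $|x|\ge2\delta$. Put $G_y=0$ for $|y|<3\delta$. For the other $y\in K$ put
\[
G_y(x)=\beta(y)\,\chi(x)\log\frac{\ell^2+Q_y[x+y]}{\ell^2+Q_y[x-y]},\qquad \beta(y)=\frac{\sqrt{\det Q_y}}{2\pi\rho(y)} .
\]
Lemma~\ref{lem:pot} applies with $S=K$. We claim that, when~\eqref{eq:good} holds,
\begin{equation}\label{eq:point}
c(x,z)\ge\psi(x)-\psi(z)-\tfrac14(1+o(1))\,Q_x^{-1}[\nabla\psi(x)]
\end{equation}
for all $x,z\in K$, the last term being zero for $|x|\le\delta$.

Only the case $c(x,z)<\psi(x)-\psi(z)$ needs an argument. There $c(x,z)\le2\sup|\psi|=o(1)$, so $|x-z|=o(1)$. One of the two points has norm at least $\delta$, so~\eqref{eq:taylor} applies with $w=x$. By~\eqref{eq:good},
\[
\psi(x)-\psi(z)\le\nabla\psi(x)\cdot(x-z)+o(1)\,Q_x[x-z],
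\]
and completing the square proves the claim.

Take $x=x_i$ and $z=-x_{\sigma(i)}$ in~\eqref{eq:point}, sum over $i$, and use that $\psi$ is odd. By~\eqref{eq:means},
\[
\E[D_N^*]\ge2\,\E\,G_{x_1}(x_1)-\tfrac14(1+o(1))\,\E\int_KQ_x^{-1}[\nabla G_{x_1}(x)]\rho(x)\,dx-o(1).
\]
For $|y|\ge3\delta$ we have $G_y(y)=2\beta(y)\log(1/\ell)+O(1)$. In the integral, only the neighbourhoods of $y$ and $-y$ give an unbounded contribution. There we may replace $Q_x$ and $\rho(x)$ by their values at $y$, at a cost $O(1)$. With the variable $u=Q_y^{1/2}(x\mp y)$ we find
\begin{align*}
\int_KQ_x^{-1}[\nabla G_y]\,\rho&\le\frac{2\rho(y)}{\sqrt{\det Q_y}}\int_{|u|\le1}\frac{4\beta(y)^2|u|^2}{(\ell^2+|u|^2)^2}\,du+O(1)\\
&=8\beta(y)\log\frac1\ell+O(1).
\end{align*}
Hence
\[
\liminf_{N\to\infty}\frac{\E[D_N^*]}{\log N}\ge\frac{1-\eps}{2\pi}\int_{K\cap\{|y|\ge3\delta\}}\sqrt{\det Q_y}\,dy ,
\]
which tends to $\kappa(p)$ as $\delta,\eps\to0$.

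\subsection{Upper bound on the assignment deficit}
Cut $K$ along the grid lines of $\delta\mathbb Z^2$ into convex pieces $A$ of positive area. Take $\delta$ so small that the four \emph{central} pieces, those touching the origin, are full squares. The pieces $A$ and $-A$ are always distinct.

Let $\nu_A$ be the restriction of $\nu=\sum_i\delta_{x_i}$ to $A$, let $N_A$ be its mass, and let $u_A$ be the law of $x_1$ given $x_1\in A$. We may assume that $|N_A-\E N_A|\le N^{2/3}$ for all $A$, since this has overwhelming probability. Conditionally on the counts, $\nu_A$ and the reflection $\check\nu_{-A}$ of $\nu_{-A}$ are independent samples from $u_A$.

\emph{Local costs.} In each noncentral piece choose a point $x_A$. Let $\gamma_A$ be the least constant such that $c(x,z)\le\gamma_AQ_{x_A}[x-z]$ on $A\times A$. By~\eqref{eq:comp} these constants are bounded independently of $A$ and $\delta$. By~\eqref{eq:taylor} and homogeneity, $\gamma_A\to1$ as $\delta/|x_A|\to0$. After a linear change of variables, (M2) bounds the mean cost of matching two independent $n$-point samples from $u_A$ by
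\begin{equation}\label{eq:local}
\Big(\frac{\gamma_A|A|\sqrt{\det Q_{x_A}}}{2\pi}+o(1)\Big)\log n .
\end{equation}

On a central piece, \eqref{eq:comp} gives $c(x,z)\le C\delta^{p-2}|x-z|^2$ if $p\ge2$, and $c(x,z)\le C|z|^{p-2}|x-z|^2$ if $p<2$. In the second case $|z|^{p-2}$ has norm at most $C\delta^{p-2}$ in $L^2(u_A)$, because $p>1$. By (M1) with $q=4$ and the Cauchy--Schwarz inequality, in both cases
\begin{equation}\label{eq:central}
\E\,\T(\nu_A,N_Au_A)\le C\delta^p\log N .
\end{equation}
By~\eqref{eq:tri} a bound of the same form holds for two independent samples of size at most $N$.

\emph{The main part of the mass.} Fix $0<\theta<1$, put $m_A=\min(N_A,N_{-A})$, and write
\[
\nu=(1-\theta)\sum_A\frac{m_A}{N_A}\nu_A+\nu'.
\]
Since $m_A=m_{-A}$, subadditivity of $\T$ gives
\[
D_N^*\le\sum_A\T\Big(\frac{m_A}{N_A}\nu_A,\frac{m_A}{N_{-A}}\check\nu_{-A}\Big)+\T(\nu',\check\nu').
\]
The measure $(m_A/N_A)\nu_A$ is the average of all the subsamples of $\nu_A$ of size $m_A$. As $\T$ is convex, the mean of each term of the sum is at most the mean cost for two independent $m_A$-point samples. By~\eqref{eq:local} and~\eqref{eq:central}, the mean of the sum is at most $(\kappa_\delta+o(1))\log N$, where
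\[
\kappa_\delta=\frac1{2\pi}\sum_{A\text{ noncentral}}\gamma_A|A|\sqrt{\det Q_{x_A}}+C\delta^p .
\]
Dominated convergence, with majorant $C|x|^{p-2}$, shows that $\kappa_\delta\to\kappa(p)$ as $\delta\to0$.

\emph{The remainder.} The mass of $\nu'$ in $A$ is $w_A=N_A-(1-\theta)m_A=(\theta+o(1))N_A$. Put $n=\sum_Aw_Au_A$. From~\eqref{eq:tri} and the gluing of couplings,
\[
\T(\nu',\check\nu')\le C\,\T(\nu',n)+C\,\T(n,\check n).
\]
By (M2) and~\eqref{eq:central}, the first term has mean at most $C_\delta\theta\log N$.

For the second term, let $X\sim u_A$ and $X'\sim u_{-A}$ be independent. Define a field $g_A$ by requiring, for all continuous fields $\varphi$,
\[
\int\varphi\cdot g_A=\int_0^1\E\big[\varphi\big((1-s)X+sX'\big)\cdot(X'-X)\big]\,ds .
\]
It is supported in $K$ and $\dv g_A=u_A-u_{-A}$. It is bounded, because the density of $(1-s)X+sX'$ is at most $4\sup u_A$. The field $J=\frac12\sum_A(N_A-N_{-A})g_A$ has divergence $n-\check n$, and $n,\check n\ge\theta N/C$. Lemma~\ref{lem:flux} then provides a coupling of $n$ and $\check n$ whose displacements are at most
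\[
v=C_{\delta,\theta}\,N^{-1}\sum_A|N_A-N_{-A}| .
\]
By~\eqref{eq:comp},
\[
\T(n,\check n)\le Cv^2\int_K\big(1+|z|^{p-2}\big)n(z)\,dz\le CNv^2 ,
\]
and the mean of $Nv^2$ is bounded in $N$.

Altogether $\limsup\E[D_N^*]/\log N\le\kappa_\delta+C_\delta\theta$. Letting $\theta\to0$ and then $\delta\to0$ completes the proof of Theorem~\ref{thm:convex}. \qed

\section{Conclusions}\label{sec:end}

On the line, Theorem~\ref{thm:line} establishes for even $N$ the expansion
\[
\E[E_{\max}]=\frac N{2^p}-\frac{p(3-p)}{2^{p+1}}+O(1/N),\qquad 0<p<1,
\]
which was proved in~\cite{CV} for odd $N$ and for the fixed cycle $\bar h$. It also shows that the explicit average cost of $\bar h$ gives the correct terms of order $1/N$ and $1/N^2$, and it identifies the first term that this cost misses.

In higher dimension we have obtained the first correction without knowing the optimal cycle. For uniform points, the results include
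\[
\E[E_{\max}]=
\begin{cases}
\dfrac{\sqrt2+\log(1+\sqrt2)}{3}\,N-\dfrac1{\sqrt2}+o(1)&\text{unit square, }p=1,\\[1em]
\dfrac43\,N-\dfrac{\pi^2}8+o(1)&\text{unit disc, }p=1,\\[1em]
\dfrac32\,N-\dfrac13\log N+o(\log N)&\text{unit ball of }\R^3,\ p=1,\\[1em]
\dfrac23\,N-\dfrac1{2\pi}\log N+o(\log N)&\text{unit square, }p=2,\\[1em]
\dfrac{2^{p+1}}{p+2}\,N-2^{p-3}\sqrt{p-1}\,\log N+o(\log N)&\text{unit disc, }p>1.
\end{cases}
\]
Central symmetry is essential to these proofs. We have not determined the constant terms that follow the logarithms, nor a closed formula on the line at finite even $N$ for $0<p<1$.

\appendix
\section{Two inequalities for the cost}\label{app}

Let $p>1$. The function $c$ is continuous and homogeneous of degree $p$. By strict convexity it vanishes only on the diagonal. The map $\Phi$ is a homeomorphism of the plane, and a diffeomorphism away from the origin.

Both sides of the inequalities~\eqref{eq:comp} are homogeneous of degree $p$, so we may assume $|x|+|z|=1$. On this compact set the right sides are positive off the diagonal. Near the diagonal all the expressions are comparable to $|x-z|^2$, by~\eqref{eq:taylor}. This proves~\eqref{eq:comp}.

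If~\eqref{eq:tri} failed for some $\eps>0$, there would be triples with $|x_n|+|y_n|+|z_n|=1$ and
\[
c(x_n,z_n)>(1+\eps)\,c(y_n,z_n)+n\,c(x_n,y_n).
\]
Pass to a subsequence converging to $(x,y,z)$. Then $c(x,y)=0$, so $x=y$. Next $c(x,z)\ge(1+\eps)c(x,z)$, so $z=x$, and this common point is not the origin. By~\eqref{eq:taylor} the three costs are then asymptotic to the corresponding values of the form $Q_x$. But
\[
Q_x[u+v]\le(1+\eps/2)\,Q_x[u]+(1+2/\eps)\,Q_x[v]
\]
for all $u$ and $v$, which contradicts the choice of the triples for large $n$.

\end{document}
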